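\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the Roger--Yang conjecture]
{A short proof of the Roger--Yang conjecture by twist deformations}
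\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roger and Yang conjectured that the curve algebra of a punctured surface embeds
in the algebra of functions on the decorated Teichm\"uller space, so that their
skein algebra quantizes this space. The conjecture was proved by Moon and Wong
using cluster algebras, and by Bloomquist, Karuo, and L\^e using quantum
traces. We give a short direct proof. The lengths of finitely many distinct
multiloops grow at distinct rates along a suitable twist deformation, and this
leaves no room for a linear relation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $\Sigma_{g,n}$ be a closed connected oriented surface of genus $g$ with
$n\ge 1$ points removed, and assume throughout that $\chi(\Sigma_{g,n})<0$.
Loops and arcs on this surface generate two algebras. The first is the
\emph{curve algebra} $\cC(\Sigma_{g,n})$ of Roger and Yang \cite{RY14}, which is
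defined by skein relations and is the classical limit of their skein algebra
$\cS^q(\Sigma_{g,n})$. The second consists of functions on Penner's decorated
Teichm\"uller space $\cT^d(\Sigma_{g,n})$ \cite{Pen87}, where each curve is
measured by its hyperbolic length. This paper gives an elementary proof that the
two algebras are the same.

\subsection{Skein algebra and deformation quantization}

Roger and Yang constructed a homomorphism of Poisson algebras
\[
  \Phi:\cC(\Sigma_{g,n})_{\CC}\to C^\infty(\cT^d(\Sigma_{g,n})),
\]
which takes a loop to its trace function, an arc to its $\lambda$-length, and a
puncture to the length of its horocycle. They conjectured that $\Phi$ has no
kernel. The conjecture is now a theorem, namely \cite[Theorem A]{MW24}.

\begin{theoremletter}\label{thm:main}
The homomorphism $\Phi$ is injective. Hence $\cS^q(\Sigma_{g,n})$ is a
deformation quantization of $\cT^d(\Sigma_{g,n})$: its classical limit is the
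Poisson algebra of functions generated by the traces, the $\lambda$-lengths, and
the horocycle lengths together with their inverses.
\end{theoremletter}

In \cite{MW21}, Moon and Wong reduced the conjecture to the absence of zero
divisors in $\cC(\Sigma_{g,n})_{\CC}$, and settled it for surfaces with a
locally planar triangulation. Two proofs for general surfaces followed, both
passing through this reduction. In \cite{MW24}, Moon and Wong map the cluster
algebra of the surface into the curve algebra by a case analysis of tagged
flips, and then use finite generation and dimension theory. Bloomquist, Karuo,
and L\^e \cite{BKL25} construct quantum traces on pairs of pants and modified
Dehn--Thurston coordinates, and use them to degenerate the skein algebra to a
subalgebra of a quantum torus.

Our proof uses neither this reduction nor any structure theory of the curve
algebra. We take the usual spanning set and show that its image under $\Phi$ is
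linearly independent. Apart from the construction of Roger and Yang, which is
needed to state the theorem, we rely only on textbook facts about curves on
surfaces.

\subsection{Growth of lengths along twist deformations}

A \emph{multiloop} is an isotopy class of a finite disjoint union of essential
simple loops. Its length $\ell_X$ in a hyperbolic metric $X$ is the sum of the
geodesic lengths of its components. The independence comes from the following
statement.

\begin{theoremletter}\label{thm:growth}
Let $M$ be a finite set of multiloops on $\Sigma_{g,n}$. There are complete
finite-area hyperbolic metrics $X_t$, $t\ge 0$, and pairwise distinct numbers
$c(\mu)$, $\mu\in M$, such that
\[
  \ell_{X_t}(\mu)=c(\mu)\,t+O(1)\qquad\text{as } t\to\infty .
\]
\end{theoremletter}

Up to horocycle lengths and a bounded factor, $\Phi$ sends a member $\gamma$ of
the spanning set to $e^{\ell_X(\widehat\gamma)/4}$, where the multiloop
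$\widehat\gamma$ is the boundary of a neighborhood of $\gamma$. Thus, along
$X_t$, one term of any linear relation would outgrow all the others.

\begin{remark}
The method has two close predecessors. Charles and March\'e \cite{CM12} used
twist flows to prove the linear independence of multicurves on the
$\mathrm{SU}(2)$ representation variety, by recovering Dehn--Thurston
coordinates from a Fourier decomposition. March\'e and Simon showed that, on a
closed surface, almost every measured lamination has distinct intersection
numbers with distinct multicurves, and used the resulting `strict valuations' to
study character varieties \cite{MS21, MS24}. Proposition
\ref{prop:distinguish} is a finite version of their statement for punctured
surfaces, for which we give a short argument with Dehn twists. Lemmas
\ref{lem:test} and \ref{lem:twist} are classical, and we include their proofs
for completeness.
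\end{remark}

\subsection{Integrality and the cluster algebra}

Let $\cA(\Sigma_{g,n})$ be the cluster algebra of Fomin, Shapiro, and Thurston
\cite{FST08}. The statements that serve in \cite{MW24} as steps toward Theorem
\ref{thm:main} can now be read off from it, with the help of \cite{FT18}.

\begin{theoremletter}\label{thm:consequences}
The algebras $\cC(\Sigma_{g,n})$, $\cC(\Sigma_{g,n})_{\CC}$, and
$\cS^q(\Sigma_{g,n})$ have no zero divisors. If $(g,n)\ne(0,3)$, there is a
monomorphism $\rho:\cA(\Sigma_{g,n})\to\cC(\Sigma_{g,n})$ that induces an
isomorphism of fields of fractions.
\end{theoremletter}

The second assertion contains the Compatibility Lemma and Theorem B of
\cite{MW24}. We do not treat the other results of that paper, on finite
generation and upper cluster algebras. Our argument is specific to
characteristic zero, and $q$ is a formal variable. For integrality over any
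ground domain, including the case where $q$ is a root of unity, see
\cite{BKL25}.

\subsection{Structure of the paper}

Section \ref{sec:curve} recalls the curve algebra and computes $\Phi$ on a
spanning set. Section \ref{sec:twist} proves Theorem \ref{thm:growth}. Theorems
\ref{thm:main} and \ref{thm:consequences} are deduced in Section
\ref{sec:injectivity}.

\section{The curve algebra $\cC(\Sigma_{g,n})$}\label{sec:curve}

Write $\Sigma=\Sigma_{g,n}=\overline\Sigma\setminus V$, where $V$ is the set of
punctures. A \emph{curve} is a finite union of immersed loops in $\Sigma$ and
immersed arcs with ends in $V$, taken up to regular isotopy as in
\cite[Section 2.2]{RY14}. A simple loop is \emph{essential} if it does not bound
a disk containing at most one puncture.

\begin{definition}\label{def:curve}
The \emph{curve algebra} $\cC(\Sigma)$ is the $\ZZ[v^{\pm1}:v\in V]$-module
spanned by curves, with union as the product, subject to four local relations.
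\begin{enumerate}
\item A crossing in $\Sigma$ equals the sum of its two smoothings.
\item If two ends meet at $v$, then $v$ times the curve equals the sum of the
two curves obtained by joining these ends and pushing the new strand off $v$ to
either side.
\item A loop bounding a disk with no puncture equals $-2$.
\item A loop bounding a disk with one puncture equals $2$.
\end{enumerate}
We put $\cC(\Sigma)_{\CC}=\cC(\Sigma)\otimes_{\ZZ}\CC$.
\end{definition}

A \emph{reduced multicurve} $\gamma$ is an isotopy class of a curve that is
embedded in $\overline\Sigma$ and whose loops are essential. So each puncture
carries at most one end, and each arc joins two different punctures. Parallel
loops and the empty curve are allowed. We denote the set of endpoints by
$\partial\gamma\subset V$. The multiloops are the reduced multicurves with
$\partial\gamma=\emptyset$.

\begin{lemma}[\cite{RY14}]\label{lem:span}
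The reduced multicurves span $\cC(\Sigma)$ over $\ZZ[v^{\pm1}:v\in V]$.
\end{lemma}

\begin{proof}
Since each $v$ is invertible, relation (2) removes ends in pairs until at most
one is left at each puncture. Relation (1) then removes all crossings without
creating ends. Relations (3) and (4) remove the inessential loops.
\end{proof}

The \emph{double} $\widehat\gamma$ of a reduced multicurve $\gamma$ is the
boundary of a regular neighborhood of $\gamma$ in $\overline\Sigma$. Each loop
of $\gamma$ contributes two parallel copies of itself, and each arc $\alpha$
contributes a loop $\widehat\alpha$ bounding a twice-punctured disk. The loop
$\widehat\alpha$ is essential unless $\Sigma=\Sigma_{0,3}$. In that case we give
it length $0$ and omit it from $\widehat\gamma$. Thus $\widehat\gamma$ is always
a multiloop.

\begin{lemma}\label{lem:double}
A reduced multicurve $\gamma$ is determined by $\partial\gamma$ and
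$\widehat\gamma$.
\end{lemma}

\begin{proof}
On $\Sigma_{0,3}$ the reduced multicurves are the empty curve and three arcs,
and $\partial\gamma$ tells them apart. On any other surface, the components of
$\overline\Sigma\setminus\widehat\gamma$ that meet $\partial\gamma$ are the
twice-punctured disks around the arcs of $\gamma$. Up to isotopy, such a disk
contains only one simple arc joining its two punctures, so we recover the arcs.
Deleting the boundaries of these disks from $\widehat\gamma$ and halving the
remaining multiplicities recovers the loops.
\end{proof}

\subsection{Curves as functions on the decorated Teichm\"uller space}

Let $\cT(\Sigma)$ be the Teichm\"uller space of complete finite-area hyperbolic
metrics on $\Sigma$. A decoration is a choice of horocycle at each puncture $v$,
and is recorded by the horocycle lengths $r_v$. Hence
$\cT^d(\Sigma)=\cT(\Sigma)\times\RR_{>0}^V$, with points $(X,r)$. The
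\emph{$\lambda$-length} of an arc is $e^{d/2}$, where $d$ is the signed length
of its geodesic representative between the horocycles at its ends.

\begin{theorem}[\protect{\cite[Theorems 1.1 and 1.2]{RY14}}]\label{thm:RY}
Put $q=e^{h/4}$.
\begin{enumerate}
\item The skein algebra $\cS^q(\Sigma)$ is a topologically free
$\CC[[h]]$-algebra with $\cS^q(\Sigma)/h\cS^q(\Sigma)\cong\cC(\Sigma)_{\CC}$,
and its commutator induces the generalized Goldman bracket on
$\cC(\Sigma)_{\CC}$.
\item There is an algebra homomorphism
$\Phi:\cC(\Sigma)_{\CC}\to C^\infty(\cT^d(\Sigma))$ carrying this bracket to the
Weil--Petersson bracket. It sends $v$ to $r_v$, an essential simple loop $\beta$
to $2\cosh(\ell_X(\beta)/2)$, and a simple arc that is not contractible into a
puncture to its $\lambda$-length.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:formula}
Let $\gamma$ be a reduced multicurve. There is a positive real-analytic function
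$F_\gamma$ on $\cT(\Sigma)$ such that
\[
  \Phi(\gamma)=F_\gamma(X)\prod_{v\in\partial\gamma}r_v^{-1/2},
\]
and $\log F_\gamma(X)-\frac14\ell_X(\widehat\gamma)$ is bounded on
$\cT(\Sigma)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be an arc of $\gamma$ with ends $v$ and $w$. Apply relation (2) at
both ends of two parallel copies of $\alpha$. The four resulting loops are
$\widehat\alpha$, a loop around $v$, a loop around $w$, and a trivial loop. This
gives the well-known identity
\[
  vw\,\alpha^2=\widehat\alpha+2+2-2=\widehat\alpha+2 .
\]
Applying $\Phi$, we get
$r_vr_w\Phi(\alpha)^2=4\cosh^2(\ell_X(\widehat\alpha)/4)$. Since
$\Phi(\alpha)>0$, the formula holds with
\[
  F_\gamma(X)=\prod_{\text{arcs }\alpha\subset\gamma}
  2\cosh\frac{\ell_X(\widehat\alpha)}{4}
  \prod_{\text{loops }\beta\subset\gamma}2\cosh\frac{\ell_X(\beta)}{2}.
\]
Geodesic length functions are real-analytic. The bound follows from
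$e^x\le2\cosh x\le 2e^x$ for $x\ge0$.
\end{proof}

\section{Multiloops and twist deformations}\label{sec:twist}

In this section we prove Theorem \ref{thm:growth}. The numbers $c(\mu)$ will be
weighted intersection numbers with a system of disjoint loops, and the metrics
$X_t$ will be obtained by twisting along that system.

\subsection{Distinguishing multiloops by intersection numbers}

We write $i(\cdot,\cdot)$ for the geometric intersection number, which is
additive over components. A loop $\nu$ \emph{distinguishes} two multiloops $\mu$
and $\mu'$ if $i(\mu,\nu)\ne i(\mu',\nu)$. A \emph{system} is a possibly empty
list $\delta_1,\dots,\delta_k$ of disjoint, pairwise non-isotopic essential
simple loops.

We use the standard estimate for Dehn twists
(\cite[Proposition A.1]{FLP12}, \cite[Proposition 3.4]{FM12}). Let
$\delta_1,\dots,\delta_k$ be a system, and let
$\phi=\prod_jT_{\delta_j}^{m_j}$ be a product of Dehn twists with all $m_j>0$.
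Then, for every essential simple loop $\nu$ and every multiloop $\mu$,
\begin{equation}\label{eqn:dehn}
  \Bigl|\,i(\mu,\phi(\nu))-\sum_j m_j\,i(\nu,\delta_j)\,i(\mu,\delta_j)\Bigr|
  \le i(\mu,\nu).
\end{equation}
The references state this for connected $\mu$, and we have summed over the
components. The next fact goes back to Thurston; see \cite{FLP12, Luo10}.

\begin{lemma}\label{lem:test}
There is a finite set $\cN$ of essential simple loops such that any two distinct
multiloops are distinguished by a member of $\cN$.
\end{lemma}

\begin{proof}
Fix an ideal triangulation. A multiloop $\mu$ is determined by its normal
coordinates, the numbers $i(\mu,e)$ for the edges $e$. Let $N_e$ be a regular
neighborhood of $e$ in $\overline\Sigma$. It is either a disk with two
punctures, or an annulus with one puncture and boundary loops $\nu_1,\nu_2$. We
claim that, in these two cases respectively,
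\[
  i(\mu,e)=\tfrac12\,i(\mu,\partial N_e),\qquad
  i(\mu,e)=\max\{i(\mu,\nu_1),\,i(\mu,\nu_2)\}.
\]
Given the claim, we take $\cN$ to be the set of all essential boundary loops of
the $N_e$.

Drawing $\partial N_e$ close to $e$ gives $\ge$ in both formulas. For the
converse, put $\mu$ in minimal position with $\partial N_e$. Its closed
components inside $N_e$ are parallel to the boundary, and we push them out. In
the disk, each remaining strand separates the two punctures, because there are
no bigons. So $e$ can be redrawn to cross each strand exactly once. In the
annulus, $\mu\cap N_e$ is a union of disjoint proper arcs, so some simple path
missing $\mu$ joins the puncture to one of the $\nu_j$. Dragging $\nu_j$ along
this path produces a simple arc that is based at the puncture, goes once around
the annulus, and crosses $\mu$ exactly $i(\mu,\nu_j)$ times. Such an arc is
isotopic to $e$.
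\end{proof}

The loops in $\cN$ may cross one another. The main step of the proof is to
replace them, for a given finite set of multiloops, by disjoint loops.

\begin{proposition}\label{prop:distinguish}
Let $M$ be a finite set of multiloops. There are a system
$\delta_1,\dots,\delta_k$ and positive integers $a_1,\dots,a_k$ such that the
numbers $\sum_ja_j\,i(\mu,\delta_j)$, $\mu\in M$, are pairwise distinct.
\end{proposition}

\begin{proof}
Choose a system $\delta_1,\dots,\delta_k$ whose members together distinguish as
many pairs in $M$ as possible. If they distinguish every pair, then the
polynomials $\sum_jm^j\,i(\mu,\delta_j)$ in $m$ are pairwise distinct, and we
take $a_j=m^j$ for a large integer $m$.

Suppose instead that no $\delta_j$ distinguishes some pair $\mu_0\ne\mu_0'$ in
$M$. For a positive integer $m$, put $\phi_m=\prod_jT_{\delta_j}^{m^j}$. By
\eqref{eqn:dehn}, for $\nu\in\cN$ and $\mu,\mu'\in M$ we have, as $m\to\infty$,
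\[
  i(\mu,\phi_m(\nu))-i(\mu',\phi_m(\nu))
  =\sum_{j=1}^km^j\,i(\nu,\delta_j)
  \bigl(i(\mu,\delta_j)-i(\mu',\delta_j)\bigr)+O(1).
\]
If some $\delta_j$ with $i(\nu,\delta_j)>0$ distinguishes $\mu$ and $\mu'$, then
the sum is a nonconstant polynomial in $m$, and the left side is nonzero for
large $m$. There are only finitely many triples $(\nu,\mu,\mu')$, so we can fix
one $\phi=\phi_m$ with the following property.
\begin{quote}
$(\ast)$ For every $\nu\in\cN$, the loop $\phi(\nu)$ distinguishes each pair in
$M$ that is distinguished by some $\delta_j$ with $i(\nu,\delta_j)>0$.
\end{quote}

Now apply Lemma \ref{lem:test} to $\phi^{-1}(\mu_0)\ne\phi^{-1}(\mu_0')$. It
gives $\nu\in\cN$ such that $\phi(\nu)$ distinguishes $\mu_0$ and $\mu_0'$. In
particular, $\phi(\nu)$ is not one of the $\delta_j$. Since $\phi$ fixes each
$\delta_j$, we have $i(\phi(\nu),\delta_j)=i(\nu,\delta_j)$. Therefore
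$\phi(\nu)$, together with those $\delta_j$ for which $i(\nu,\delta_j)=0$, is a
system. By $(\ast)$ it distinguishes all the pairs that the old system did, and
it also distinguishes $\mu_0$ and $\mu_0'$. This contradicts maximality.
\end{proof}

\subsection{Lengths along a twist deformation}

Fix a system $\delta_1,\dots,\delta_k$, weights $a_j>0$, and $X\in\cT(\Sigma)$.
Let $X_t\in\cT(\Sigma)$ be the Fenchel--Nielsen deformation obtained by cutting
$X$ along the geodesics $\delta_j$ and regluing after a left twist of length
$a_jt$. The following estimate is familiar from the theory of earthquakes
(compare \cite{Ker83}).

\begin{lemma}\label{lem:twist}
For every essential simple loop $\beta$,
\[
  \ell_{X_t}(\beta)=t\sum_ja_j\,i(\beta,\delta_j)+O(1)
  \qquad\text{as }t\to\infty .
\]
\end{lemma}

\begin{proof}
If $\beta$ crosses no $\delta_j$, its length is constant. Otherwise, let
$B\in\mathrm{SL}_2(\RR)$ lift its holonomy in $X$. Let $L_1,\dots,L_s$ be the
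lifts of the $\delta_j$ crossed, in this order, by one period of the axis of
$B$. The next lift crossed is $L_{s+1}=BL_1$. If $b_p$ denotes the weight of
$L_p$, then $b:=\sum_{p=1}^s b_p=\sum_ja_j\,i(\beta,\delta_j)$.

The holonomy of $\beta$ in $X_t$ is $D_1\cdots D_sB$, where $D_p$ is a
translation of length $b_pt$ along $L_p$. We have
\[
  D_p=e^{b_pt/2}\bigl(P_p+e^{-b_pt}(I-P_p)\bigr),
\]
where $P_p$ is the rank one projection of $\RR^2$ whose image and kernel are the
attracting and repelling endpoints of $L_p$ in $\RR\mathrm{P}^1$. Hence
\[
  2\cosh\frac{\ell_{X_t}(\beta)}{2}
  =e^{bt/2}\bigl(|\tr(P_1\cdots P_sB)|+o(1)\bigr),
\]
and it remains to see that this trace is nonzero. Write $P_p=x_p\xi_p$, a column
vector times a row vector, and put $x_{s+1}=Bx_1$. Then
$\tr(P_1\cdots P_sB)=\prod_{p=1}^s\xi_px_{p+1}$. The $p$-th factor can vanish
only if $L_p$ and $L_{p+1}$ share an endpoint. But they are distinct axes of
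hyperbolic elements of a discrete group, so they do not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Take the system and the weights given by Proposition \ref{prop:distinguish}, and
put $c(\mu)=\sum_ja_j\,i(\mu,\delta_j)$. Apply Lemma \ref{lem:twist} to each
component of $\mu$ and add.
\end{proof}

\section{Injectivity of $\Phi$ and its implications}\label{sec:injectivity}

For $\ba\in\ZZ^V$, write $\mathbf v^{\ba}=\prod_{v\in V}v^{a_v}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:span}, it suffices to show that the functions
$\Phi(\mathbf v^{\ba}\gamma)$, for $\ba\in\ZZ^V$ and $\gamma$ a reduced
multicurve, are linearly independent over $\CC$. By Lemma \ref{lem:formula},
\[
  \Phi(\mathbf v^{\ba}\gamma)=F_\gamma(X)\prod_{v\in V}r_v^{a_v}
  \prod_{v\in\partial\gamma}r_v^{-1/2}.
\]
The exponents of the $r_v$ determine both $\ba$ and $\partial\gamma$, and
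monomials in the $r_v$ with distinct exponents are linearly independent on
$\RR_{>0}^V$. So a nontrivial relation would yield a relation
\[
  \sum_{\gamma\in\Gamma}z_\gamma F_\gamma=0\quad\text{on }\cT(\Sigma),
  \qquad z_\gamma\in\CC\setminus\{0\},
\]
where $\Gamma$ is a nonempty finite set of reduced multicurves, all with the
same endpoints.

By Lemma \ref{lem:double}, the doubles $\widehat\gamma$, $\gamma\in\Gamma$, are
pairwise distinct. Apply Theorem \ref{thm:growth} to them. Together with Lemma
\ref{lem:formula}, it gives
\[
  \log F_\gamma(X_t)=\tfrac14\,c(\widehat\gamma)\,t+O(1),
\]
where the numbers $c(\widehat\gamma)$ are pairwise distinct. Let
$\gamma_0\in\Gamma$ have the largest one. Evaluate the relation at $X_t$, divide
by $F_{\gamma_0}(X_t)$, and let $t\to\infty$. We obtain $z_{\gamma_0}=0$, a
contradiction.

Thus $\Phi$ is injective. By Theorem \ref{thm:RY}, it identifies the classical
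limit of $\cS^q(\Sigma)$ with the stated Poisson algebra of functions on
$\cT^d(\Sigma)$.
\end{proof}

\begin{remark}\label{rem:basis}
The proof also shows that the elements $\mathbf v^{\ba}\gamma$ form a
$\ZZ$-basis of $\cC(\Sigma)$. In particular
$\cC(\Sigma)\subset\cC(\Sigma)_{\CC}$, and $\Phi$ is injective on $\cC(\Sigma)$
as well.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:consequences}]
By Lemmas \ref{lem:span} and \ref{lem:formula}, the image of $\Phi$ consists of
real-analytic functions on the connected manifold $\cT^d(\Sigma)$. So
$\cC(\Sigma)_{\CC}$ and its subring $\cC(\Sigma)$ are integral domains. By
Theorem \ref{thm:RY}(1), two nonzero elements of $\cS^q(\Sigma)$ can be written
as $h^ax$ and $h^by$ with $x$ and $y$ nonzero modulo $h$. Then $xy$ is nonzero
modulo $h$, and hence $h^{a+b}xy\ne0$.

Now let $(g,n)\ne(0,3)$, and fix an ideal triangulation without self-folded
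triangles. The $\lambda$-lengths $\lambda_e$ of its edges are coordinates on
$\cT^d(\Sigma)$ \cite[Theorem 3.1]{Pen87}, so we may take them as the initial
cluster of $\cA(\Sigma)$. By a theorem of Fomin and Thurston
\cite[Chapter 8]{FT18}, the cluster variable of a tagged arc is then the
$\lambda$-length of the underlying arc $\alpha$, measured at each notched end
$v$ from the horocycle of length $1/r_v$ instead of $r_v$. This change of
horocycle multiplies the $\lambda$-length by $r_v$. So the cluster variable is
the image under $\Phi$ of $\alpha$ times one factor $v$ for each notched end
$v$. Therefore $\cA(\Sigma)\subset\Phi(\cC(\Sigma))$, and we define $\rho$ as
the restriction of $\Phi^{-1}$.

Finally, the images of loops and arcs are integral Laurent polynomials in the
$\lambda_e$ \cite[Theorem 3.22]{RY14}. The function $r_v$ is the sum, over the
corners at $v$, of $\lambda_e/(\lambda_{e'}\lambda_{e''})$, where $e$ is the
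edge opposite the corner and $e',e''$ are the adjacent edges \cite{Pen87}. Thus
\[
  \ZZ[\lambda_e]\subset\cA(\Sigma)\subset\Phi(\cC(\Sigma))
  \subset\QQ(\lambda_e),
\]
and both algebras have field of fractions $\QQ(\lambda_e)$.
\end{proof}

\begin{thebibliography}{BKL25}

\bibitem[BKL25]{BKL25}
W. Bloomquist, H. Karuo, and T. L\^e,
\emph{Degenerations of skein algebras and quantum traces},
arXiv:2308.16702.

\bibitem[CM12]{CM12}
L. Charles and J. March\'e,
\emph{Multicurves and regular functions on the representation variety of a
surface in $\mathrm{SU}(2)$}, Comment. Math. Helv. \textbf{87} (2012), 409--431.

\bibitem[FLP12]{FLP12}
A. Fathi, F. Laudenbach, and V. Po\'enaru,
\emph{Thurston's work on surfaces}, Mathematical Notes 48, Princeton University
Press, 2012.

\bibitem[FM12]{FM12}
B. Farb and D. Margalit,
\emph{A primer on mapping class groups}, Princeton Mathematical Series 49,
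Princeton University Press, 2012.

\bibitem[FST08]{FST08}
S. Fomin, M. Shapiro, and D. Thurston,
\emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes},
Acta Math. \textbf{201} (2008), 83--146.

\bibitem[FT18]{FT18}
S. Fomin and D. Thurston,
\emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths},
Mem. Amer. Math. Soc. \textbf{255} (2018), no. 1223.

\bibitem[Ker83]{Ker83}
S. Kerckhoff,
\emph{The Nielsen realization problem}, Ann. of Math. \textbf{117} (1983),
235--265.

\bibitem[Luo10]{Luo10}
F. Luo,
\emph{Simple loops on surfaces and their intersection numbers},
J. Differential Geom. \textbf{85} (2010); arXiv:math/9801018.

\bibitem[MS21]{MS21}
J. March\'e and C.-L. Simon,
\emph{Automorphisms of character varieties}, Ann. H. Lebesgue \textbf{4} (2021),
591--603.

\bibitem[MS24]{MS24}
J. March\'e and C.-L. Simon,
\emph{Valuations on the character variety: Newton polytopes and residual Poisson
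bracket}, Geom. Topol. \textbf{28} (2024); arXiv:2104.04340.

\bibitem[MW21]{MW21}
H.-B. Moon and H. Wong,
\emph{The Roger--Yang skein algebra and the decorated Teichm\"uller space},
Quantum Topol. \textbf{12} (2021); arXiv:1909.03085.

\bibitem[MW24]{MW24}
H.-B. Moon and H. Wong,
\emph{Consequences of the compatibility of skein algebra and cluster algebra on
surfaces}, arXiv:2201.08833.

\bibitem[Pen87]{Pen87}
R. C. Penner,
\emph{The decorated Teichm\"uller space of punctured surfaces},
Comm. Math. Phys. \textbf{113} (1987), 299--339.

\bibitem[RY14]{RY14}
J. Roger and T. Yang,
\emph{The skein algebra of arcs and links and the decorated Teichm\"uller
space}, J. Differential Geom. \textbf{96} (2014), 95--140.

\end{thebibliography}

\end{document}
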